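\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\hdr}[1]{\vspace{2mm}\noindent{\bf #1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\EAR}{\mathrm{EAR}}
\newcommand{\MRM}{\mathrm{MRM}}
\newcommand{\SPP}{\mathrm{SPP}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\hull}{\bar P}
\newcommand{\vmax}{\bar v}
\DeclareMathOperator{\spn}{span}

\title{Selling to Budget-Constrained Agents:\\ The Exact Value of Detail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Hartline and Li bound the revenue loss of demand-based auctions by a product $\gamma\zeta$, where $\gamma$ accounts for competition and $\zeta$ for the non-linearity of utilities. For private budgets independent of regular values, the product is about $4.75$ with one item and always exceeds $3$. We show that the true factor is exactly $2$, for every number of buyers, every number of units, and every matroid constraint, and that sequential posted prices attain it. For arbitrary non-linear utilities, we replace $\gamma\zeta$ by a single-agent quantity that is never larger. Against the ex ante relaxation, this quantity is the exact worst-case loss in every class of agents that allows a buyer to be absent at random.
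\end{abstract}

\section{Introduction}

A seller can usually estimate how much her buyers purchase at each price. It is much harder for her to learn whether a buyer who purchases little has a low value or little money. The distinction matters for revenue. A seller who knows the distributions of values and budgets can sell cheap lotteries to poor buyers while charging rich buyers a high price for the item itself. This paper determines how much she can gain by doing so.

\citet{FHL} propose a framework for this question. Their \emph{demand-based auctions} offer each buyer a per-unit price for the probability of winning. These auctions are truthful for general non-linear utilities, and designing them requires only expected demand curves. The reduction theorem of \citet{FHL} shows that the best such auction for $m$ units loses a factor of at most $\gamma_m\zeta$. Here $\gamma_m$ is the correlation gap of \citet{Yan}, which is $e/(e-1)$ for one unit and tends to $1$ as $m$ grows. The \emph{resemblance} $\zeta$ compares menus with prices for one buyer under a supply constraint. For private budgets independent of regular values, they prove $\zeta\le3$.

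Our main result is that for these buyers the worst-case loss is exactly $2$ (Theorem~\ref{thm:budget}). The resemblance falls from $3$ to $2$, and the factor $\gamma_m$ disappears altogether. The guarantee holds under any matroid constraint, is achieved by sequential posted prices, and is valid even against a seller who observes the realized budgets. The matching lower bound holds in every market size, with i.i.d.\ buyers, against an ex post feasible mechanism that is truthful in dominant strategies.

Competition is not harmless for budget-constrained buyers. Suppose $n$ buyers each have value $1$ and budget $1/n$. A raffle for one item earns $1$, while the best demand-based auction earns $1-(1-1/n)^n$. The point is that the two sources of loss cannot both be large. If the optimal mechanism sells to a buyer with probability $q$, we find a price that sells to her with probability $\sigma q$, for some $\sigma\le1$, and loses a factor of at most $2-\sigma$ (Proposition~\ref{prop:tradeoff}). Thus a price that loses nearly half of the revenue uses almost none of the supply, and leaves it to the other buyers.

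The same idea sharpens the reduction for arbitrary utilities (Theorem~\ref{thm:reduction}). Resemblance compares menus and prices at the same supply $q$. We instead give the prices a random supply with mean $q$, which is exponential for one unit and Gamma distributed for $m$ units. The resulting ratio $\eta_m$ lies between $\zeta$ and $\gamma_m\zeta$, and it bounds the loss in every market. Against the ex ante relaxation, which is the benchmark of \citet{FHL}, it is exact for every class of agents in which a buyer may be absent at random.

Section~\ref{sec:extensions} gives three extensions. We find the exact resemblance for every class between regular and monotone hazard rate (MHR) value distributions; it decreases from $2$ to $e^{1/e}\approx1.445$. We show that posted prices for one item lose a factor of exactly $3$ if the seller cannot choose the order of the buyers. For welfare, we improve the resemblance bound from $2$ to $e/(e-1)$.

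\subsection{Related Work}

The closest work is \citet{FHL}, whose model, auctions and benchmark we adopt. Their Theorem~3, Corollaries~1 and~2, and Proposition~4 give the bound $3\gamma_m$, which is the best previous bound we know of. Their proof splits the optimal menu at the market clearing price, following \citet{Abrams}, and it implicitly gives a factor $2$ for one buyer with no supply constraint. We keep their relaxation in which the seller observes the budget, but we charge for supply instead of splitting the menu. They also show that the loss is unbounded if either independence or regularity is dropped (their Section~4.3.3 and Appendix~A.5).

Optimal mechanisms for a private budget are complicated even with one buyer \citep{CG,DW}. \citet{Alaei} and \citet{AFHH} build approximately optimal auctions out of such single-buyer mechanisms, which requires knowing the type distributions. Under ex post individual rationality, a weaker benchmark than ours, \citet{CMM} obtain constant approximations for MHR values, and \citet{CM} show that finite menus guarantee no constant fraction of the revenue for general distributions. \citet{BCW} prove a tight factor $2$ between uniform pricing and third-degree price discrimination when profits are concave in the price. Budget levels play the role of market segments here, but our profits need not be concave, and our buyers compete.

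The other main example of \citet{FHL} is risk aversion with MHR values. There, revenue is at most welfare, so the welfare guarantee of \citet{DRY} already removes the factor $\gamma_m$ relative to the optimal auction. That argument is unavailable for budgets, because welfare can exceed the optimal revenue by any factor.

Our analysis of posted prices follows \citet{CHMS} and \citet{Yan}. The matroid case of Lemma~\ref{lem:rank} adapts the Poisson clock argument of \citet{CCPV}. Versions in which all clocks run for a common length of time are known \citep[e.g.,][]{GMS}. We need a different length for each agent, which we obtain by staggering the starting times.

\section{Model}\label{sec:model}

A seller faces a set $N$ of $n$ unit-demand agents with independent private types. The set of winners must be independent in a matroid on $N$ with rank function $r$, in which every single agent can be served. The leading case is that of $m$ identical units, where $r(T)=\min\{m,|T|\}$.

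\hdr{Utility Models}
An agent of type $\theta$ has von Neumann--Morgenstern utility $u(\theta,x,\tau)$ for an allocation $x\in\{0,1\}$ and a payment $\tau\ge0$, with $u(\theta,0,0)=0$. A \emph{linear} agent with value $v$ has utility $vx-\tau$. A \emph{budget-constrained} agent has a private type $(v,w)\in[0,\infty)^2$; her utility is $vx-\tau$ if $\tau\le w$ and $-\infty$ otherwise. We write $\OPT$ for the supremum of revenue over Bayesian incentive compatible, interim individually rational mechanisms.

\hdr{Pricing and Demand}
At a \emph{per-unit price} $p$, an agent picks a winning probability $z\in[0,1]$ and pays $zp$ before the lottery is drawn. Let $d^\theta(p)$ be her largest optimal choice and let $D(p)=\E[d^\theta(p)]$. We maintain the assumptions of \citet{FHL} on demand: each type's optimal choices exist, are upper hemi-continuous and weakly decreasing in $p$, include $1$ at price zero, and vanish at a high enough price.

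\hdr{Revenue Curves}
The \emph{pricing curve} $\hull$ is the least concave non-decreasing function on $[0,\infty)$ with $\hull(0)=0$ and $\hull(D(p))\ge pD(p)$ for all $p$. It is the monotone extension of the ironed price-posting revenue curve of \citet{FHL}, and it is constant on $[1,\infty)$. The \emph{optimal revenue curve} $R(q)$ is the supremum of revenue over incentive compatible, individually rational single-agent mechanisms that sell with probability at most $q$. The agent's \emph{resemblance} is the least $\zeta$ such that $R(q)\le\zeta\hull(q)$ for all $q\in(0,1]$.

A vector $q\ge0$ is \emph{ex ante feasible} if $q(T):=\sum_{i\in T}q_i\le r(T)$ for all $T\subseteq N$. The \emph{ex ante relaxation} $\EAR$ is the supremum of $\sum_iR_i(q_i)$ over such vectors. The interim rules of a feasible mechanism are single-agent mechanisms with ex ante feasible sale probabilities, so $\OPT\le\EAR$.

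\hdr{Demand-Based Auctions}
A demand-based auction draws for each agent a random bid $b$ with $\Pr[b\ge p]$ equal to her reported demand at $p$. It runs a truthful auction for linear agents on these bids, and it charges each agent for her demand at her threshold price. Each agent therefore faces a per-unit price that is independent of her type. \citet[Theorem~1 and Proposition~1]{FHL} show that the auction is dominant-strategy incentive compatible and individually rational, and that it earns what the underlying auction earns from linear agents with demand curves $D_i$. They state this for $m$ units. Feasibility is inherited from the underlying auction, so their argument applies unchanged to matroids.

Let $\MRM$ (marginal revenue maximization) be the supremum of revenue over demand-based auctions. Suppose that
\begin{equation}\label{eq:tail}
\lim_{p\to\infty}pD_i(p)=0\qquad\text{for every }i,
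\end{equation}
which makes each $\hull_i$ continuous at zero. Then the theorem of \citet{Myerson}, in the form given by \citet{BR}, yields
\begin{equation}\label{eq:mrm}
\MRM=\E\Big[\max_{I\text{ independent}}\ \sum_{i\in I}\hull_i'(U_i)\Big],
\end{equation}
where the $U_i$ are independent and uniform on $[0,1]$.

A \emph{sequential posted pricing} visits the agents in an order chosen by the seller. It offers agent $i$ a per-unit price $p_i$ if she can be added to the current winners, and it draws her lottery immediately. This is a demand-based auction, so the supremum $\SPP$ of its revenue satisfies
\[
\SPP\le\MRM\le\OPT\le\EAR.
\]

\section{Performance Guarantees for General Utilities}\label{sec:general}

This section reduces the analysis of a market to a question about one agent. We state the reduction, prove the inequality behind it, and then apply that inequality to marginal revenue maximization and to posted prices.

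\subsection{Smoothed Resemblance}

Let $X_m$ be the average of $m$ independent exponential variables of mean one, and let
\[
\psi_m(s)=\E[\min\{s,X_m\}].
\]
Then $\psi_1(s)=1-e^{-s}$, and $\psi_m\ge\psi_1$ by concavity. The variable $X_m$ is the time of the $m$-th arrival of a Poisson process of rate $m$. Stopping the process at time $\min\{s,X_m\}$ gives
\begin{equation}\label{eq:poisson}
\E[\min\{m,\Poi(ms)\}]=m\,\psi_m(s).
\end{equation}
In particular, $\gamma_m:=1/\psi_m(1)=(1-m^me^{-m}/m!)^{-1}$ is the correlation gap for $m$ units.

\begin{definition}
The \emph{smoothed resemblance} $\eta_m$ of an agent is the least $\eta$ such that
\[
R(q)\le\eta\cdot\E[\hull(qX_m)]\qquad\text{for all }q\in(0,1].
\]
\end{definition}

Jensen's inequality gives $\E[\hull(qX_m)]\le\hull(q)$. Concavity and monotonicity give $\hull(qX_m)\ge\min\{1,X_m\}\hull(q)$. Hence every agent satisfies
\begin{equation}\label{eq:sandwich}
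\zeta\le\eta_m\le\gamma_m\zeta .
\end{equation}

For $\epsilon\in(0,1]$, the \emph{$\epsilon$-dilution} of an agent is that agent with probability $\epsilon$, and a linear agent with value zero otherwise.

\begin{theorem}[Exact Reduction]\label{thm:reduction}
Let $\mathcal C$ be any class of agents satisfying \eqref{eq:tail}, and let $\eta_m(\mathcal C)$ be the supremum of $\eta_m$ over $\mathcal C$.
\begin{enumerate}
\item[(i)] Every market with agents from $\mathcal C$ satisfies $\EAR\le\eta_1(\mathcal C)\cdot\MRM$. With $m$ units, $\EAR\le\eta_m(\mathcal C)\cdot\MRM$.
\item[(ii)] If $\mathcal C$ is closed under dilution, then for every $m$, no constant smaller than $\eta_m(\mathcal C)$ is valid for all $m$-unit markets, even with i.i.d.\ agents.
\end{enumerate}
\end{theorem}

By \eqref{eq:sandwich}, part~(i) contains the bound $\gamma_m\zeta$. The exactness in part~(ii) is relative to $\EAR$; for budget-constrained agents we will also obtain exactness relative to $\OPT$.

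\subsection{A Rank Inequality}

The correlation gap bounds the expected rank of a random set whose marginals are ex ante feasible. We need a bound that treats an agent better when she uses less than her share of the supply. In the rest of this section, $X$ denotes $X_1$ for an arbitrary matroid, and it may be taken to be $X_m$ for $m$ units.

\begin{lemma}\label{lem:rank}
Let $q$ be ex ante feasible, and let $Y\subseteq N$ contain each $i$ independently with probability $y_i$. Then
\[
\E[r(Y)]\ge\sum_{i\in N}\E[\min\{y_i,q_iX\}].
\]
\end{lemma}

\begin{proof}
Consider first $m$ units. A concave function $f$ on the non-negative integers satisfies $f(k)\le f(0)+k(f(1)-f(0))$. So replacing a Bernoulli variable by a Poisson variable of the same mean cannot increase the expectation of $f$. Making this replacement one agent at a time and using \eqref{eq:poisson},
\[
\E[\min\{m,|Y|\}]\ge\E\Big[\min\Big\{m,\Poi\Big(\sum_iy_i\Big)\Big\}\Big]=\E\Big[\min\Big\{\sum_iy_i,\,mX_m\Big\}\Big].
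\]
Since $\sum_iq_i\le m$, the last minimum is at least $\sum_i\min\{y_i,q_iX_m\}$.

Now consider any matroid. Discard the agents with $q_i=0$, and put $s_i=y_i/q_i$ and $s=\max_is_i$. Give agent $i$ an independent Poisson clock of rate $q_i$ that runs during $[s-s_i,s]$. Let $N_z$ be the set of agents whose clocks have started by time $z$, let $Z_z$ be the set whose clocks have rung, and let $g(z)=\E[r(Z_z)]$. Since $\Pr[i\in Z_s]=1-e^{-y_i}\le y_i$, we have $\E[r(Y)]\ge g(s)$.

The rank increases by one exactly when a clock outside the span of $Z_z$ rings. Ex ante feasibility gives $q(\spn Z_z)\le r(Z_z)$. The function $g$ is continuous, and except at the starting times,
\[
g'(z)=\E[q(N_z\setminus\spn Z_z)]\ge q(N_z)-g(z).
\]
Integrating from $g(0)=0$,
\[
g(s)\ge\int_0^se^{z-s}q(N_z)\dd z=\sum_iq_i(1-e^{-s_i})=\sum_i\E[\min\{y_i,q_iX_1\}].\qedhere
\]
\end{proof}

\subsection{Marginal Revenue Maximization and Posted Prices}

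We use the standard consequence of the greedy algorithm that, for weights $c_i\ge0$,
\begin{equation}\label{eq:greedy}
\max_{I\text{ independent}}\ \sum_{i\in I}c_i=\int_0^\infty r(\{i:c_i>\lambda\})\dd\lambda .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $y_i(\lambda)=\Pr[\hull_i'(U_i)>\lambda]$. Since $\hull_i'$ is non-increasing and vanishes beyond $1$,
\begin{equation}\label{eq:layers}
\hull_i(s)=\int_0^\infty\min\{y_i(\lambda),s\}\dd\lambda\qquad\text{for all }s\ge0.
\end{equation}
For any ex ante feasible $q$, equations \eqref{eq:mrm} and \eqref{eq:greedy} and Lemma~\ref{lem:rank} give
\[
\MRM\ge\int_0^\infty\sum_i\E[\min\{y_i(\lambda),q_iX\}]\dd\lambda=\sum_i\E[\hull_i(q_iX)].
\]
Part~(i) follows from the definition of smoothed resemblance. (When $\eta_m$ is finite, its defining inequality extends to $q=0$, because $R$ is non-decreasing and $\hull$ is continuous at zero.)

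For part~(ii), fix an agent in $\mathcal C$ and $q\in(0,1]$. For $n\ge m/q$, take $n$ independent copies of her $\epsilon$-dilution, with $\epsilon=m/(nq)$. Any mechanism for the original agent extends to the diluted agent by giving the new type nothing and charging her nothing. This preserves incentives, since payments are non-negative and the mechanism is individually rational. Assigning the supply $\epsilon q=m/n$ to each copy shows that
\[
\EAR\ge n\epsilon R(q)=\frac mqR(q).
\]
The diluted agent has pricing curve $s\mapsto\epsilon\hull(s/\epsilon)$, so her marginal revenue exceeds $\lambda>0$ with probability $\epsilon y(\lambda)$. By \eqref{eq:mrm} and \eqref{eq:greedy},
\[
\MRM=\int_0^\infty\E[\min\{m,\mathrm{Bin}(n,\epsilon y(\lambda))\}]\dd\lambda .
\]
The integrand is at most the integrable function $my(\lambda)/q$. By \eqref{eq:poisson}, it converges to $m\psi_m(y(\lambda)/q)$ as $n\to\infty$. Dominated convergence and \eqref{eq:layers} give $\MRM\to\frac mq\E[\hull(qX_m)]$. Thus any valid constant $\eta$ satisfies $R(q)\le\eta\,\E[\hull(qX_m)]$.
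\end{proof}

The same lemma bounds the revenue of posted prices. This bound does not need \eqref{eq:tail}.

\begin{proposition}\label{prop:spp}
For any ex ante feasible $q$ and any per-unit prices $p_i$, posting the prices in decreasing order earns at least $\sum_ip_i\,\E[\min\{D_i(p_i),q_iX\}]$.
\end{proposition}

\begin{proof}
Draw in advance each agent's type and the lottery she would buy at $p_i$. Let $Y$ be the set of agents whose lotteries succeed. It contains each $i$ independently with probability $D_i(p_i)$. Whether $i$ receives an offer is independent of her type and her lottery, so her expected payment is $p_i\Pr[i\text{ wins}]$. The winners are the output of the greedy algorithm on $Y$ with weights $p_i$. By \eqref{eq:greedy}, the revenue is
\[
\int_0^\infty\E[r(Y\cap\{i:p_i>\lambda\})]\dd\lambda .
\]
Apply Lemma~\ref{lem:rank} for each $\lambda$, with $y_i=D_i(p_i)\mathbf 1[p_i>\lambda]$.
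\end{proof}

\section{The Value of Detail under Private Budgets}\label{sec:budget}

We now consider budget-constrained agents whose budget $w$ is independent of their value $v$. The budget distribution is arbitrary. Let $S(p)=\Pr[v\ge p]$, and let $\vmax\in(0,\infty]$ be the supremum of the support of $v$. For $p>0$,
\[
D(p)=S(p)L(p),\qquad\text{where }L(p)=\E[\min\{1,w/p\}].
\]

\begin{definition}
The value distribution is \emph{regular} if $1/S$ is convex on $\{p\ge0:S(p)>0\}$.
\end{definition}

This is equivalent to concavity of the revenue curve of a linear agent. For distributions with a density, it is the usual monotonicity of virtual values. Regularity implies that $S$ is continuous on $[0,\vmax]$, so the only possible atom is at $\vmax$. It also implies that $pS(p)$ is bounded, because a convex function that tends to infinity grows at least linearly.

\begin{theorem}\label{thm:budget}
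Suppose that each agent has a regular value and an independent private budget. Under every matroid constraint,
\[
\OPT\le\EAR\le2\cdot\SPP\le2\cdot\MRM .
\]
For every $n$ and every matroid, the supremum of $\OPT/\MRM$ over i.i.d.\ agents of this kind equals $2$. The suprema of $\zeta$ and of each $\eta_m$ over such agents also equal $2$.
\end{theorem}

The proof of the upper bound uses only the incentive constraints between types with the same budget, and only that interim expected payments respect the budget. The bound therefore holds even if the benchmark seller observes the budgets and must respect them only in interim expectation.

Sections~\ref{sub:cost} and~\ref{sub:tradeoff} concern a single agent with a regular value and an independent budget. Section~\ref{sub:proof} returns to the market.

\subsection{Charging for Supply}\label{sub:cost}

Suppose that the seller pays a cost $\mu\ge0$ per unit sold. Let $\Pi(\mu)$ be the supremum, over single-agent mechanisms, of revenue minus cost. Then
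\begin{equation}\label{eq:duality}
R(q)\le\mu q+\Pi(\mu).
\end{equation}
Define
\[
\rho(p)=(p-\mu)S(p),\qquad A=A(\mu)=\sup_{p>0}\rho(p),\qquad B=B(\mu)=\sup_{p>0}\frac{\rho(p)}p .
\]
Here $A$ is the best profit from an agent with no budget constraint, and $B$ is the best profit per unit of budget. Both are finite and non-negative. They are positive if $\mu<\vmax$ and zero otherwise.

We first record a standard description of mechanisms as mixtures of prices.

\begin{lemma}\label{lem:mixture}
Suppose that the value distribution has no atom below $\vmax$. Fix a mechanism and a budget $w$. There is a measure $\nu_w$ on prices, with $\int\dd\nu_w\le1$ and $\int p\dd\nu_w(p)\le w$, such that for almost every value $v$ the allocation is $\nu_w([0,v])$ and the expected payment is $\int_{[0,v]}p\dd\nu_w(p)$.
\end{lemma}

\begin{proof}
Take the pairs of allocation probability and expected payment assigned to types with budget $w$, add $(0,0)$, and form the closure. This is a compact subset of $[0,1]\times[0,w]$ in which each type's own pair is optimal for her. Assign an optimal pair to every other value $v\ge0$ as well. By the characterization of \citet{Myerson}, the allocation $x(v)$ is non-decreasing and the payment is $vx(v)-\int_0^vx(z)\dd z$.

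Define $\nu_w$ on $[0,\vmax]$ by $\nu_w([0,v])=x(v+)$ for $v<\vmax$, and by $\nu_w([0,\vmax])=x(\vmax)$ if $\vmax$ is finite. Both formulas then hold outside a countable subset of $[0,\vmax)$, which has probability zero. The bounds on $\nu_w$ follow because allocations are at most $1$ and payments are at most $w$.
\end{proof}

By independence, the profit from budget level $w$ is $\int\rho\dd\nu_w$. Since $\rho(p)\le A$ and $\rho(p)\le Bp$ for all $p\ge0$,
\begin{equation}\label{eq:AB}
\Pi(\mu)\le\E[\min\{A,Bw\}].
\end{equation}
As a function of $w$, this bound has its kink at $A/B$. The payment $\min\{t,w\}$ at a per-unit price $t$ has its kink at $t$. This suggests the price $t=A/B$, which does not depend on the budget distribution.

\begin{lemma}\label{lem:price}
Let $0<\mu<\vmax$ and $t=A/B$. Then $\mu<t\le\vmax$, and
\begin{equation}\label{eq:key}
B\le2\big(1-\sqrt{\mu/t}\big)S(t),\qquad\Pi(\mu)\le2\big(1-\sqrt{\mu/t}\big)\,tD(t).
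\end{equation}
\end{lemma}

\begin{proof}
The function $\rho(p)/p=(1-\mu/p)S(p)$ is continuous on $[\mu,\vmax]$, and it tends to zero as $p\to\infty$. So it attains its supremum $B$ at some $p_0>\mu$. Since $A\ge\rho(p_0)=Bp_0$, we have $t\ge p_0>\mu$. Since $\rho(p)\le Bp$ and $\rho$ vanishes above $\vmax$, we have $t\le\vmax$.

Take any price $p'$ with $A':=\rho(p')\ge\rho(p_0)$, and let $t'=A'/B$. From $Bp_0\le A'\le Bp'$ we get $p_0\le t'\le p'$. By regularity, the function
\[
g(p)=\frac1{S(p)}-\frac{p-\mu}{A'}
\]
is convex on $[p_0,p']$. It satisfies $g(p')=0\le g(p_0)$, so $g(t')\le g(p_0)$. Multiplying by $B$ and rearranging,
\[
\frac B{S(t')}\le\frac B{S(p_0)}+\frac{t'-p_0}{t'}=2-\frac\mu{p_0}-\frac{p_0}{t'}\le2-2\sqrt{\frac\mu{t'}},
\]
where the last step is the inequality of arithmetic and geometric means. Choose a sequence of prices $p'$ with $A'\to A$. Then $t'\to t$ from below, and the first inequality in \eqref{eq:key} follows by continuity of $S$.

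For the second, \eqref{eq:AB} gives $\Pi(\mu)\le B\,\E[\min\{t,w\}]$, and $tD(t)=S(t)\,\E[\min\{t,w\}]$.
\end{proof}

\subsection{Trading Revenue for Supply}\label{sub:tradeoff}

The square root in Lemma~\ref{lem:price} is what pays for competition. To use it, we choose the cost $\mu$ by a fixed-point argument.

\begin{proposition}\label{prop:tradeoff}
For every $q\in(0,1]$ there is a per-unit price $t$ such that
\[
R(q)\le(2-\sigma)\cdot t\,\sigma q,\qquad\text{where }\sigma=\min\{1,D(t)/q\}.
\]
\end{proposition}

\begin{proof}
If $w=0$ almost surely, then $R(q)=0$ and any price works. If $\vmax<\infty$ and $D(\vmax)\ge q$, take $t=\vmax$. Then $\sigma=1$, and individual rationality gives $R(q)\le\vmax q$. Assume from now on that neither case occurs.

The functions $A(\mu)$ and $B(\mu)$ are finite suprema of affine functions of $\mu$. They are therefore convex, and hence continuous on $(0,\vmax)$, where they are also positive. Since $D$ is continuous on $(0,\vmax]$, the functions $t(\mu)=A(\mu)/B(\mu)$ and
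\[
f(\mu)=D(t(\mu))-q\sqrt{\mu/t(\mu)}
\]
are continuous on $(0,\vmax)$. We show that $f$ changes sign.

As $\mu\downarrow0$, exchanging suprema gives $A(\mu)\to A(0)>0$ and $B(\mu)\to B(0)=1$. So $t(\mu)\to A(0)$. Lemma~\ref{lem:price} gives $D(t(\mu))\ge\frac12B(\mu)L(t(\mu))$, and this lower bound tends to $\frac12L(A(0))>0$. Hence $f(\mu)>0$ for small $\mu$.

If $\vmax<\infty$, then $t(\mu)\to\vmax$ as $\mu\uparrow\vmax$, so $f(\mu)\to D(\vmax)-q<0$. If $\vmax=\infty$, then $tD(t)\le A(0)$ and $t(\mu)>\mu$ give $t(\mu)f(\mu)\le A(0)-q\mu$, which is negative for large $\mu$.

Thus $f(\mu)=0$ for some $\mu\in(0,\vmax)$. For $t=t(\mu)$ we have $D(t)/q=\sqrt{\mu/t}<1$, so this common value is $\sigma$. Substituting $\mu=\sigma^2t$ and $D(t)=\sigma q$ in \eqref{eq:duality} and \eqref{eq:key},
\[
R(q)\le\sigma^2tq+2(1-\sigma)\,t\sigma q=(2-\sigma)\,t\sigma q.\qedhere
\]
\end{proof}

\subsection{The Tight Bound}\label{sub:proof}

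The lower bound uses an agent who is usually poor and occasionally rich. A menu collects the best revenue from both kinds at once, whereas a per-unit price gains from one kind only what it loses from the other.

\begin{example}[Two budget levels]\label{ex:tight}
Fix $\delta\in(0,1/2)$. Let $S(p)=1/(1+p)$, which is regular. Let the budget be $1/\delta$ with probability $\delta^2$, and $\delta^2$ otherwise. Every per-unit price earns
\[
pD(p)=\frac{\E[\min\{p,w\}]}{1+p}\le\frac{\delta^2p+\delta^2}{1+p}=\delta^2 .
\]
Now offer two options: winning probability $\delta$ for a payment $\delta^2$, or the item for a payment $\delta^2+(1-\delta)/\delta$. Every type with $v>\delta$ buys one of them. Only the high budget covers the second, and such a type prefers it when $v>1/\delta$. The menu sells with probability at most $\delta+\delta^2\le2\delta$, and it earns
\[
\delta^2S(\delta)+\delta^2S(1/\delta)\,\frac{1-\delta}\delta=\delta^2\cdot\frac{2-\delta}{1+\delta}.
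\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
Fix an agent and $q\in(0,1]$, and take $t$ and $\sigma$ from Proposition~\ref{prop:tradeoff}. Since $\sigma-\sigma^2/2\le1-e^{-\sigma}=\psi_1(\sigma)\le\psi_m(\sigma)$ and $\sigma q\le D(t)$,
\begin{equation}\label{eq:final}
R(q)\le2tq\,\psi_m(\sigma)\le2t\,\E[\min\{D(t),qX_m\}]\qquad\text{for every }m\ge1.
\end{equation}
Now let $(q_i)_{i\in N}$ be ex ante feasible. Offer each agent with $q_i>0$ the corresponding price $t_i$, and ignore the others, for whom $R_i(0)=0$. Proposition~\ref{prop:spp} and \eqref{eq:final} with $m=1$ give $\SPP\ge\frac12\sum_iR_i(q_i)$. Hence $\EAR\le2\cdot\SPP$.

For the lower bound, take $n$ independent copies of the agent in Example~\ref{ex:tight}. In a demand-based auction each agent faces a per-unit price independent of her type, so $\MRM\le n\delta^2$. Consider instead offering the menu to the agents in turn, stopping as soon as one wins. This mechanism is feasible in every matroid, individually rational, and truthful in dominant strategies. Each agent is reached with probability at least $(1-2\delta)^n$, so
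\[
\frac\OPT\MRM\ge(1-2\delta)^n\,\frac{2-\delta}{1+\delta}\longrightarrow2\qquad\text{as }\delta\to0 .
\]

Finally, $\hull(s)\ge t\min\{D(t),s\}$ for all $s\ge0$, so \eqref{eq:final} gives $\eta_m\le2$. Example~\ref{ex:tight} has $\zeta\ge(2-\delta)/(1+\delta)$, and $\zeta\le\eta_m$ by \eqref{eq:sandwich}. Both suprema therefore equal $2$.
\end{proof}

\section{Conclusions and Extensions}\label{sec:extensions}

When budgets are independent of regular values, a seller who knows only demand curves can earn half of the optimal revenue by posting prices. No demand-based auction guarantees more, and the worst case is the same with one buyer as with many. For other utility models, smoothed resemblance is the single-agent quantity that governs the loss. We close with three extensions, whose proofs are in Appendix~\ref{apx:proofs}.

\subsection{Thinner Tails}

Example~\ref{ex:tight} uses the heaviest tail that regularity allows. For $\alpha\in[0,1]$, let
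\[
\Gamma(x)=(1+(1-\alpha)x)^{-1/(1-\alpha)},
\]
read as $e^{-x}$ when $\alpha=1$. A value distribution is \emph{$\alpha$-strongly regular} if $\Gamma^{-1}\circ S$ is convex on $\{p\ge0:S(p)>0\}$. For smooth distributions this says that the virtual value has slope at least $\alpha$, which is the definition of \citet{CR}. The case $\alpha=0$ is regularity and $\alpha=1$ is MHR. Let
\[
\zeta_\alpha=\big(1+(1-\alpha)\,\alpha^{\alpha/(1-\alpha)}\big)^{1/(1-\alpha)},
\]
with the limiting values $\zeta_0=2$ and $\zeta_1=e^{1/e}$.

\begin{proposition}\label{prop:alpha}
Let $\alpha\in(0,1]$. Over agents with $\alpha$-strongly regular values and independent budgets, the supremum of the resemblance is exactly $\zeta_\alpha$. Over $m$-unit markets of such agents, the supremum of $\OPT/\MRM$ lies between $\zeta_\alpha$ and $1/\psi_m(1/\zeta_\alpha)$, and so it tends to $\zeta_\alpha$ as $m\to\infty$.
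\end{proposition}

For $\alpha>0$ we do not determine the exact market loss at a fixed $m$.

\subsection{Exogenous Arrival Order}

Theorem~\ref{thm:budget} lets the seller visit the agents in decreasing order of price. Without control of the order, posted prices lose strictly more.

\begin{proposition}\label{prop:order}
Consider one item and agents with regular values and independent budgets. For every given order of the agents, the supremum of revenue from posting prices in that order is at least $\EAR/3$. The constant $3$ cannot be improved, even against $\OPT$ with two agents.
\end{proposition}

For comparison, the product of the prophet inequality factor $2$ \citep{SC,CHMS} and the earlier resemblance bound $3$ is $6$.

\subsection{Welfare}

\citet[Proposition~5]{FHL} show that an agent with an independent budget has resemblance at most $2$ for welfare, with no regularity assumption. For continuous value distributions, Lemma~\ref{lem:mixture} improves this to $e/(e-1)$. We do not know whether this constant is tight.

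\begin{proposition}\label{prop:welfare}
Consider an agent with a continuous value distribution and an independent budget. For every mechanism there is a randomized per-unit price, possibly making no offer, that sells with no greater probability and yields at least a $1-1/e$ fraction of the mechanism's welfare.
\end{proposition}

\appendix
\section{Omitted Proofs}\label{apx:proofs}

Throughout, $\pi(\mu)=\sup_p(p-\mu)D(p)$ is the best profit from a per-unit price at cost $\mu$. It is non-negative and non-increasing in $\mu$.

\subsection{Thinner Tails}

Let $a=\sup_{x\ge0}x\Gamma(x)$. For $\alpha>0$ the supremum is attained at $x=1/\alpha$. Thus $a=\alpha^{\alpha/(1-\alpha)}$, with $a=1$ for $\alpha=0$ and $a=1/e$ for $\alpha=1$. In all cases $\zeta_\alpha=1/\Gamma(a)$.

\begin{lemma}\label{lem:alpha}
Let $\alpha\in[0,1]$. An agent with an $\alpha$-strongly regular value and an independent budget satisfies $\Pi(\mu)\le\zeta_\alpha\pi(\mu)$ for every $\mu\ge0$.
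\end{lemma}

\begin{proof}
Since $1/\Gamma$ is convex and increasing, the value is regular and \eqref{eq:AB} applies. If $\mu\ge\vmax$, then $\Pi(\mu)=0$. Otherwise, take any prices $p_1,p_2$ at which $\rho$ is positive. We claim that some price $p$ satisfies
\begin{equation}\label{eq:both}
\rho(p)\ge\frac{\rho(p_2)}{\zeta_\alpha}\qquad\text{and}\qquad\frac{\rho(p)}p\ge\frac{\rho(p_1)}{\zeta_\alpha\,p_1}.
\end{equation}
If $p_2\le p_1$, whichever of the two prices has the larger $\rho$ works. Suppose $p_1<p_2$. The function $H(z)=\Gamma^{-1}(S(z)/S(p_1))$ is an increasing affine transformation of $\Gamma^{-1}(S(z))$. So it is convex on $[p_1,p_2]$, and $H(p_1)=0$. Let $\beta=S(p_2)/S(p_1)=\Gamma(H(p_2))$ and $p=(1-\beta)p_1+\beta p_2$. Then
\[
H(p)\le\beta H(p_2)=H(p_2)\,\Gamma(H(p_2))\le a,
\]
so $S(p)\ge S(p_1)/\zeta_\alpha$. Together with $p-\mu\ge\beta(p_2-\mu)$ and $1-\mu/p\ge1-\mu/p_1$, this proves \eqref{eq:both}.

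It follows that
\[
\pi(\mu)\ge\E\Big[\min\Big\{\rho(p),\,w\frac{\rho(p)}p\Big\}\Big]\ge\frac1{\zeta_\alpha}\E\Big[\min\Big\{\rho(p_2),\,w\frac{\rho(p_1)}{p_1}\Big\}\Big].
\]
Let $\rho(p_2)\uparrow A$ and $\rho(p_1)/p_1\uparrow B$, and apply \eqref{eq:AB}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alpha}]
Fix $q\in(0,1]$, and let $\mu\ge0$ be a supergradient of $\hull$ at $q/\zeta_\alpha$. Then
\[
\pi(\mu)\le\sup_{s\ge0}\big(\hull(s)-\mu s\big)=\hull(q/\zeta_\alpha)-\mu q/\zeta_\alpha .
\]
By \eqref{eq:duality} and Lemma~\ref{lem:alpha}, $R(q)\le\zeta_\alpha\hull(q/\zeta_\alpha)$. In particular, the resemblance is at most $\zeta_\alpha$. Moreover,
\[
\hull(qX_m)\ge\min\{1,\zeta_\alpha X_m\}\,\hull(q/\zeta_\alpha)\ge\min\{1/\zeta_\alpha,X_m\}\,R(q),
\]
so $\eta_m\le1/\psi_m(1/\zeta_\alpha)$. Condition \eqref{eq:tail} holds: if $\vmax=\infty$, then $\Gamma^{-1}\circ S$ grows at least linearly, and $x\Gamma(x)\to0$ because $\alpha>0$. Theorem~\ref{thm:reduction} now gives the upper bound for markets. It tends to $\zeta_\alpha$ because $X_m\to1$ in probability.

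For the lower bounds, let $S=\Gamma$ and $b=1/(1-\alpha a)$. For small $\delta>0$, let the budget be $1/\alpha$ with probability $b\delta^2$, and $\delta^2$ otherwise. A per-unit price $p$ earns at most $\delta^2(1+bp)\Gamma(p)$. The derivative of this bound has the sign of $b-1-b\alpha p=b\alpha(a-p)$. So every price earns at most $\delta^2(1+ba)/\zeta_\alpha$.

Now offer winning probability $\delta$ for a payment $\delta^2$, or the item for a payment $\delta^2+(1-\delta)/\alpha$. Every type with $v>\delta$ buys, and the types with the high budget and $v>1/\alpha$ buy the item. The revenue is $\delta^2(\Gamma(\delta)+(1-\delta)ba)$, and the sale probability is at most $\delta+b\delta^2$. As $\delta\to0$, the ratio of this revenue to the bound for prices tends to $\zeta_\alpha$, and the sale probability tends to zero. Offering the menu to i.i.d.\ agents in turn, as in the proof of Theorem~\ref{thm:budget}, gives the same lower bound on $\OPT/\MRM$.
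\end{proof}

\subsection{Exogenous Arrival Order}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Number the agents in the given order. Let $V_i$ be the supremum of revenue from posting prices to agents $i,\dots,n$ when the item is still available, with $V_{n+1}=0$. Then
\[
V_i=\sup_p\big(pD_i(p)+(1-D_i(p))V_{i+1}\big)=V_{i+1}+\pi_i(V_{i+1})\ge V_{i+1}+\pi_i(V_1).
\]
Summing gives $V_1\ge\sum_i\pi_i(V_1)$. Apply \eqref{eq:duality} with $\mu=V_1$, and Lemma~\ref{lem:alpha} with $\alpha=0$. Since $\sum_iq_i\le1$,
\[
\EAR\le V_1+\sum_i\Pi_i(V_1)\le V_1+2\sum_i\pi_i(V_1)\le3V_1 .
\]

For tightness, let the first agent have value and budget both equal to $\delta^2$, and let the second be the agent of Example~\ref{ex:tight}. Then $V_2\le\delta^2$, so $V_1=\delta^2$. A mechanism can instead offer the menu to the second agent and, if she does not win, sell to the first at price $\delta^2$. This earns at least $\delta^2\big(\frac{2-\delta}{1+\delta}+1-2\delta\big)$, and the ratio to $V_1$ tends to $3$.
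\end{proof}

\subsection{Welfare}

\begin{proof}[Proof of Proposition~\ref{prop:welfare}]
Let $\nu=\E_w[\nu_w]$ be the average of the measures from Lemma~\ref{lem:mixture}, and let $M$ be its total mass, which we may assume is positive. Averaged over budgets, the mechanism gives almost every value $v$ the allocation $x(v)=\nu([0,v])\le M$. Markov's inequality gives $\nu_w([p,\infty))\le\min\{1,w/p\}$. Hence $\nu([p,\infty))\le L(p)$ for all $p\ge0$, where $L(0)=1$.

For $z\in(0,M)$ let $p(z)=\min\{p:x(p)\ge z\}$. Then $\nu([0,p(z)))\le z$, and so $L(p(z))\ge M-z$. Let $M'=(1-1/e)M$. Draw $z\in(0,M')$ with density $1/L(p(z))$ and post the price $p(z)$. With the remaining probability, make no offer. This is well defined because
\[
\int_0^{M'}\frac{\dd z}{L(p(z))}\le\int_0^{M'}\frac{\dd z}{M-z}=1 .
\]
At price $p$, value $v$ receives the expected allocation $L(p)\mathbf 1[p\le v]$. Under the randomized price it therefore receives
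\[
\int_0^{M'}\mathbf 1[p(z)\le v]\dd z=\min\{x(v),M'\},
\]
which lies between $(1-1/e)\,x(v)$ and $x(v)$. The upper bound gives the claim on the sale probability, and the lower bound gives the claim on welfare.
\end{proof}

\end{document}
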